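# Flat Hermitian forms and Dunkl connections of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couwenberg, Heckman and Looijenga asked whether a Dunkl connection with real exponents always has a nonzero flat Hermitian form. De Borbon and Panov showed that this fails on $\mathbf C^2$ when both the lines and the exponents are generic. We settle the question on $\mathbf C^2$ for each prescribed system of exponents. For at least four lines, the form exists for every configuration if the exponents add up to 2, and for almost no configuration otherwise. We also show that a configuration having such a form for all real multiples of its exponents is a critical point of an explicit energy. If the exponents are equal, it is moreover critical for the logarithmic energy. In the case of equal exponents, this determines these configurations among real arrangements and among arrangements of at most six lines.

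## Introduction

Let $L=(L_1,\dots,L_n)$ be distinct lines through the origin of $\mathbf C^2$, with $n\ge3$. Let $\ell_i$ be a linear equation of $L_i$, and $P_i$ the orthogonal projection with kernel $L_i$. Fix nonzero real numbers $a=(a_1,\dots,a_n)$, called the *exponents*. We do *not* assume that they are small or positive. Set $c=\frac12\sum_ia_i$. If

$$\sum_i a_iP_i=c\cdot{\rm Id},\tag{0.1}$$

then

$$\nabla=d-\sum_i a_iP_i\,\frac{d\ell_i}{\ell_i}$$

is a flat torsion-free connection on the complement of the lines. It is called a *Dunkl connection*, see [2].

We identify the traceless Hermitian matrices with $\mathbf R^3$, so that $u_i:=2P_i-{\rm Id}$ is a point of the unit sphere $S^2$. Then (0.1) says that $\sum_ia_iu_i=0$. The configurations satisfying this condition form a real analytic manifold $D_a$, which we assume nonempty. If the $a_i$ have the same sign and $|a_j|<\sum_{i\ne j}|a_i|$ for every $j$, then any $n$ distinct lines are linearly equivalent to a member of $D_a$, unique up to a unitary transformation, see [3]. Let $H_a\subset D_a$ be the subset where $\nabla$ has a nonzero flat Hermitian form, possibly indefinite or degenerate.

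Such forms produce the spherical, flat and hyperbolic structures studied in [2], and they exist for reflection arrangements. It was asked in [2], p. 112, whether they always exist, in particular in dimension 2. De Borbon and Panov [3] showed that they do for three lines, but not for four generic lines with equal generic exponents. They deduced a generic statement for $n\ge4$ by giving small exponents to the other lines. Their proof uses the topology of the moduli space of spherical tori [4]. It does not determine the exceptional exponents, and it gives no explicit configuration without a form. We prove the following.

**Theorem 1.** *Assume $n\ge4$. If $\sum_ia_i=2$, then $H_a=D_a$. For all other exponents, $H_a$ is nowhere dense and has measure zero in $D_a$.*

The first assertion is known, see [2], 3.2 and [3]. For the second, we extend the reality of the monodromy to an identity between holomorphic functions of the kernels and the images of the residues. We then braid the kernels, keeping the images fixed whenever this is possible. The monodromy turns out to be invariant under a power of a Dehn twist, and this is a contradiction.

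We next fix $L\in D_a$ and vary the size of the exponents. Let $K(L)$ be the set of $\kappa\in\mathbf R$ such that the connection with exponents $\kappa a$ has a nonzero flat Hermitian form. This is either $\mathbf R$ or a closed discrete subset, see (1.4). The first case imposes explicit equations on $L$. Set $d_{ij}=|u_i-u_j|^2$.

**Theorem 2.** *If $K(L)=\mathbf R$, then $L$ is a critical point of the function*

$$\mathcal E=\sum_{i<j}a_ia_j\,d_{ij}\log d_{ij}\quad\text{on }D_a.$$

For equal exponents there is a second condition, which is algebraic.

**Theorem 3.** *Assume $a=(1,\dots,1)$. If $K(L)=\mathbf R$, then $(u_1,\dots,u_n)$ is a critical point of the logarithmic energy*

$$E=-\sum_{i<j}\log d_{ij}\quad\text{on }(S^2)^n.$$

Theorem 2 comes from the expansion at $\kappa=0$, and Theorem 3 from that at $\kappa=1$. The integration by parts used for the latter is a form of the argument behind Faltings' transversality theorem for real projective structures [5]. The appearance of a gradient among the accessory parameters has a precedent in [8].

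**Corollary 1.** *Assume $a=(1,\dots,1)$ and that the lines are real in some linear coordinates. Then $K(L)=\mathbf R$ if and only if their union is linearly equivalent to $\{x_1^n=x_2^n\}$.*

Thus, for every other real arrangement, the Dunkl connection with equal exponents $\kappa$ has no nonzero flat Hermitian form for $\kappa$ outside a closed discrete set. This applies in particular to all small $\kappa\ne0$. Using the list of critical points of $E$ in [1], we also get the following.

**Corollary 2.** *Assume $a=(1,\dots,1)$ and $4\le n\le6$. Then $K(L)=\mathbf R$ if and only if the union of the lines is defined, in suitable linear coordinates, by one of*

$$x_1^n-x_2^n,\qquad x_1(x_1^{n-1}-x_2^{n-1}),\qquad x_1x_2(x_1^{n-2}-x_2^{n-2}).$$

Both theorems are needed when $n=6$, see (4.3). We do not obtain a classification of the configurations with $K(L)=\mathbf R$ for non-real arrangements with $n\ge7$, or for unequal exponents.

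In Section 1, we complexify $D_a$ and recall some facts about monodromy. In Section 2, we prove Theorem 1. In Section 3, we prove Theorems 2 and 3. In Section 4, we deduce the corollaries.

## 1. Preliminaries

**1.1. Complexification.** Consider the tuples $Q=(Q_1,\dots,Q_n)$ of idempotents of rank one on $\mathbf C^2$ such that

$$\sum_ia_iQ_i=c\cdot{\rm Id}.\tag{1.1.1}$$

Let $X$ be the set of those whose kernels are distinct. These give the standard connections of [3].

The idempotents with a given kernel form an affine line, directed by a nilpotent endomorphism with the same kernel. Three nonzero nilpotents with distinct kernels span $\mathfrak{sl}_2$. So $X$ is an affine bundle of rank $n-3$ over the space of $n$ distinct points of $\mathbf P^1$. In particular, it is a connected complex manifold.

Let $S\subset X$ be the subset where the images are also distinct. It contains $D_a$, so it is the complement of a proper analytic subset, and is connected. Since

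$${\rm Ker}\,Q_i^*=({\rm Im}\,Q_i)^\perp,\qquad{\rm Im}\,Q_i^*=({\rm Ker}\,Q_i)^\perp,\tag{1.1.2}$$

the map $Q\mapsto Q^*$ is an antiholomorphic involution of $S$. Its fixed locus is $D_a$. Hence a holomorphic germ on $S$ at a point of $D_a$ is zero if it vanishes on $D_a$.

**1.2. Monodromy.** For $Q\in X$, let $\ell_i$ be an equation of ${\rm Ker}\,Q_i$, and let $U_Q\subset\mathbf P^1$ be the complement of the $n$ kernels. The connection

$$d-\sum_ia_i\bigl(Q_i-\tfrac12{\rm Id}\bigr)\frac{d\ell_i}{\ell_i}\tag{1.2.1}$$

descends to $U_Q$, since its residues add up to zero. Let $\rho_Q:\pi_1(U_Q)\to SL_2(\mathbf C)$ be its monodromy. The local monodromies have eigenvalues $\exp(\pm\pi\sqrt{-1}\,a_i)$, which have modulus one.

For $Q\in D_a$, the connection $\nabla$ is the tensor product of (1.2.1) with a unitary connection of rank one. So $Q\in H_a$ if and only if $\rho_Q$ preserves a nonzero Hermitian form.

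For a free homotopy class $\gamma$ of loops in $U_Q$, set

$$t_\gamma(Q)={\rm tr}\,\rho_Q(\gamma).$$

This defines a holomorphic germ on $X$ at $Q$. It continues along any path in $X$, with $\gamma$ carried along by an isotopy which follows the kernels. In particular, continuation along a loop changes $t_\gamma$ into $t_{\tau\gamma}$, where $\tau$ is the mapping class defined by the motion of the kernels.

If $n=4$, then $\tau$ depends only on the loop described by the cross-ratio in $\mathbf P^1\setminus\{0,1,\infty\}$. A simple loop around one of these three points gives a Dehn twist about a curve separating two kernels from the other two. For these standard facts, see [6].

**1.3. Lemma.** *Let $\Gamma\subset SL_2(\mathbf C)$ be generated by elements whose eigenvalues have modulus one.*

(i) *If $\Gamma$ has an invariant line, then all its elements have eigenvalues of modulus one, and it preserves a nonzero Hermitian form.*

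(ii) *$\Gamma$ preserves a nonzero Hermitian form if and only if all its traces are real.*

*Proof.* In (i), the characters of $\Gamma$ on the line and on the quotient are unitary. If $\eta$ is a linear equation of the line, then $|\eta|^2$ is invariant. This also proves (ii) in the reducible case.

Assume $\Gamma$ irreducible. A nonzero invariant Hermitian form is then nondegenerate. If one exists, $g^*$ is conjugate to $g^{-1}$ for $g\in\Gamma$, so ${\rm tr}\,g$ is real. Conversely, if the traces are real, then $g\mapsto g$ and $g\mapsto(g^*)^{-1}$ are irreducible representations with the same character. So there is an invertible $h$ with $g^*hg=h$ for all $g\in\Gamma$. One of the invariant Hermitian matrices $h+h^*$, $\sqrt{-1}(h-h^*)$ is nonzero.

**1.4. Remark.** Fix $L\in D_a$ and use the exponents $\kappa a$. Each trace is an entire function of $\kappa$. If $K(L)$ has an accumulation point in $\mathbf R$, then the traces are real for all real $\kappa$, and $K(L)=\mathbf R$ by Lemma (1.3).

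**1.5. The scalar equation.** Set $e(z)=(z,1)$ and $e'=(1,0)$. Assume ${\rm Ker}\,Q_i=\mathbf Ce(z_i)$ with $z_i\in\mathbf C$. This can be arranged by a unitary change of coordinates. Then $Q_i$ is determined by the number $p_i$ such that

$$Q_ie'=e'+p_ie(z_i).$$

Applying (1.1.1) to the two basis vectors, we see that it is equivalent to

$$\sum_ia_ip_i=0,\qquad\sum_ia_ip_iz_i=-c,\qquad\sum_ia_ip_iz_i^2=-\sum_ia_iz_i.\tag{1.5.1}$$

Here the $z_i$ need not be distinct. The image of $Q_i$ is the point $w_i=z_i+1/p_i$ of $\mathbf P^1$, and

$$w_i=w_j\iff(z_i-z_j)p_ip_j+p_j-p_i=0.\tag{1.5.2}$$

The projection $Q_i$ is orthogonal if and only if

$$p_i=-\bar z_i/(1+|z_i|^2).\tag{1.5.3}$$

Now let $Q\in X$, and set

$$A=\sum_i\frac{a_iQ_i}{z-z_i},\qquad\alpha=\sum_i\frac{a_i}{z-z_i},\qquad\beta=(1-c)\sum_i\frac{a_ip_i}{z-z_i}.$$

Since $Q_ie=(z-z_i)Q_ie'$, we get from (1.1.1) and (1.5.1)

$$Ae=ce',\qquad Ae'=\alpha e'+\sum_i\frac{a_ip_i}{z-z_i}\,e.\tag{1.5.4}$$

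Let $\eta$ be a covector with $\eta'=-\eta A$, and set $v=\eta(e)$. Then $v'=(1-c)\eta(e')$ and $v''+\alpha v'+\beta v=0$. So $y=v\prod_i(z-z_i)^{a_i/2}$ satisfies

$$y''+qy=0\quad\text{with}\quad q=\beta-\tfrac12\alpha'-\tfrac14\alpha^2.\tag{1.5.5}$$

If $c\ne1$, then $\eta\mapsto y$ is injective, and the monodromy of (1.5.5) is the dual of $\rho_Q$. In particular, it has the same traces.

By (1.5.1) we have $q=O(z^{-4})$ at infinity. So $y/z$ is holomorphic there for every solution $y$.

## 2. Proof of Theorem 1

If $c=1$, then $e$ is a solution of $\xi'=A\xi$ by (1.5.4). So $\rho_Q$ has an invariant line, and $H_a=D_a$ by Lemma (1.3). In the rest of this section we assume $c\ne1$ and $n\ge4$.

**2.1. Lemma.** *Let $Q\in X$, and let $\delta\subset U_Q$ be a simple closed curve bounding a disk which contains exactly two kernels. Then the germ $t_\delta$ is not constant.*

*Proof.* It is enough to show this for some analytic continuation of the germ. After renumbering and moving the kernels, we may therefore assume that $z_1=0$, $z_2=t$ with $0<t<1$, that $z_3,\dots,z_n$ are fixed points outside the closed unit disk, and that $\delta$ is the unit circle.

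Since $c\ne1$, we may prescribe $\beta$ instead of the $p_i$. For $b\in\mathbf C$, take

$$\beta=\frac b{z(z-t)}+\frac{b_1}z+\frac{b_3}{z-z_3}+\frac{b_4}{z-z_4}.$$

Then (1.5.1) is a linear system for $b_1,b_3,b_4$. Its matrix is the Vandermonde matrix of $0,z_3,z_4$, and its right-hand side is polynomial in $t$ and $b$. We thus get a connected family in $X$ parametrized by $(t,b)$.

As $t\to0$, the coefficient $q$ in (1.5.5) converges uniformly on $\delta$. The limit equation has only one singularity in the unit disk. It is a regular singularity at $0$, with exponents

$$\tfrac12(1\pm\Delta),\quad\text{where }\Delta^2=(1-a_1-a_2)^2-4b.$$

So $t_\delta$ tends to $-2\cos\pi\Delta$. This depends on $b$, and the assertion follows.

**2.2. Proposition.** *With the notation of (2.1), let $\tau$ be the Dehn twist about $\delta$, and let $k$ be a nonzero integer. Then there is $\gamma$ such that the germs $t_{\tau^k\gamma}$ and $t_\gamma$ are different.*

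*Proof.* Assume the contrary. All the germs are defined on one connected neighborhood of $Q$, and the equalities hold there. By Lemma (2.1), we may replace $Q$ by a nearby point with $t_\delta(Q)\notin[-2,2]$. Then the eigenvalues of $C=\rho_Q(\delta)$ do not have modulus one.

Choose the base point on $\delta$, and let $\pi',\pi''$ be the fundamental groups of its two sides. Each is generated by loops around kernels, and contains $\delta$. So $\rho_Q(\pi')$ and $\rho_Q(\pi'')$ are irreducible by Lemma (1.3)(i).

Up to the sign of $k$, the representation $\rho_Q\circ\tau^k$ equals $\rho_Q$ on $\pi'$ and $C^k\rho_QC^{-k}$ on $\pi''$. It has the same character as the irreducible representation $\rho_Q$, so the two are conjugate. The conjugating matrix commutes with $\rho_Q(\pi')$, and is therefore scalar. It follows that $C^k$ commutes with $\rho_Q(\pi'')$. Hence $C^k=\pm{\rm Id}$, which is a contradiction.

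**2.3. Continuation of the reality condition.** Let $Q^0\in D_a$. We will show that the germ at $Q^0$ of some real analytic function ${\rm Im}\,t_\gamma|_{D_a}$ is nonzero. This implies Theorem 1, since these functions vanish on $H_a$ by Lemma (1.3).

Assume that all these germs are zero. By (1.1), we get equalities of holomorphic germs on $S$ at $Q^0$:

$$t_\gamma(Q)=\overline{t_\gamma(Q^*)}\quad\text{for every }\gamma.\tag{2.3.1}$$

Continue them along a path from $Q^0$ to any point $Q^1\in S$. For every class $\gamma$ in $U_{Q^1}$, we obtain a class $\gamma'$ in $U_{(Q^1)^*}$ such that

$$t_\gamma(Q)=\overline{t_{\gamma'}(Q^*)}\quad\text{near }Q^1.$$

Consider a loop in $S$ based at $Q^1$ along which the *images* of the $Q_i$ are constant. By (1.1.2) the kernels of the $Q_i^*$ do not move, so the right-hand side returns to itself. The same then holds for the left-hand side. By Proposition (2.2), we get a contradiction as soon as the following condition holds.

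(A) There is a loop in $S$ with constant images whose mapping class is a nonzero power of a Dehn twist about a curve as in (2.1).

We prove (A) in (2.4) and (2.5), except when $n=4$ and $c=0$. That case is treated directly in (2.6).

**2.4. The case $n\ge5$.** Choose $z_1=z_2$, and choose $z_2,\dots,z_n$ distinct. Then (1.5.1) has a solution $p^0$.

In the associated homogeneous system, any one unknown can be prescribed freely, since at least three distinct values $z_i$ remain. The first two unknowns can also be prescribed together, since $z_3,z_4,z_5$ are distinct. So there is a homogeneous solution $r$ with all $r_i\ne0$ and $r_1\ne r_2$.

For large $s$, the solution $p=p^0+sr$ has distinct images by (1.5.2). Indeed, the leading term there is $(z_i-z_j)r_ir_js^2$ if $\{i,j\}\ne\{1,2\}$, and $(r_2-r_1)s$ if $(i,j)=(1,2)$. We have thus found $Q$ satisfying (1.1.1), with distinct images, such that only the first two kernels coincide.

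Let $N_i$ be a nonzero nilpotent with image ${\rm Im}\,Q_i$. Since $N_3,N_4,N_5$ span $\mathfrak{sl}_2$, there are numbers $s_i$ with

$$s_1=1,\qquad s_2=0,\qquad\sum_ia_is_iN_i=0.$$

The idempotents $Q_i(t)=Q_i+ts_iN_i$ satisfy (1.1.1) and have constant images. The first kernel is a nonconstant fractional linear function of $t$, and the second is constant. For small $t$, the other kernels stay in disjoint small disks away from these two.

So a small circle $|t|=\varepsilon$ is a loop in $S$ along which the first kernel turns once around the second. This proves (A).

**2.5. The case $n=4$, $c\ne0$.** Fix distinct $z_1,\dots,z_4$, and set $\pi_i=\prod_{j\ne i}(z_i-z_j)$. Since $\sum_iz_i^k/\pi_i=0$ for $k=0,1,2$, the solutions of (1.5.1) are

$$p_i=p_i^0+s/(a_i\pi_i)\qquad(s\in\mathbf C).$$

Let $Q(s)\in X$ be the corresponding points. Their images satisfy

$$w_i(s)=z_i+a_i\pi_i/s+O(s^{-2})\quad\text{as }s\to\infty.$$

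In particular, they are distinct except for finitely many $s$.

Let $\lambda$ denote the cross-ratio. Its differential at $(z_i)$ is a nonzero multiple of $\sum_idz_i/\pi_i$, since it is nonzero and annihilates the infinitesimal projective transformations. So the coefficient of $1/s$ in $\lambda(w(s))$ is a nonzero multiple of $\sum_ia_i=2c$. Hence the rational function $\lambda(w(s))$ is not constant. It does not vanish at infinity, so it has a zero $s_0\in\mathbf C$.

Let $s$ describe a small circle around $s_0$. By (1.1.2), $Q(s)^*$ describes a loop in $S$ with constant images. The cross-ratio of its kernels is $\overline{\lambda(w(s))}$, which stays near $0$ and has nonzero winding number around it. So (A) follows from (1.2).

**2.6. The case $n=4$, $c=0$.** For $Q\in S$, write $a_iQ_i=n_i\otimes\ell_i$. Form two $2\times4$ matrices, with columns $n_i$ and $\ell_i$ respectively. Condition (1.1.1) says that their row spaces are annihilators of each other. So their complementary $2\times2$ minors are proportional, with the usual signs. It follows that the images and the kernels of $Q$ have the same cross-ratio. If $\lambda(Q)$ denotes the cross-ratio of the kernels, we get

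$$\lambda(Q^*)=\overline{\lambda(Q)}.$$

In particular, $\lambda(Q^0)$ is real.

Let $g$ be the loop which goes from $\lambda(Q^0)$ along the real axis towards an adjacent point of $\{0,1,\infty\}$, turns once around that point, and comes back. Its complex conjugate is homotopic to $g^{-1}$. The class of $g$ lifts to a loop in $S$ based at $Q^0$. Indeed, $\lambda:X\to\mathbf P^1\setminus\{0,1,\infty\}$ is a fibration with connected fibers, and $X\setminus S$ is a proper analytic subset.

Let $\tau$ be the Dehn twist associated with $g$. Continuing (2.3.1) along the lifted loop, and then applying (2.3.1) to $\tau^{-1}\gamma$, we get

$$t_{\tau\gamma}(Q)=\overline{t_{\tau^{-1}\gamma}(Q^*)}=t_{\tau^{-1}\gamma}(Q)\quad\text{near }Q^0.$$

This contradicts Proposition (2.2) with $k=2$, and completes the proof of Theorem 1.

## 3. Proofs of Theorems 2 and 3

**3.1. Analytic families of forms.** Let $g_1(\kappa),\dots,g_n(\kappa)$ be $2\times2$ matrices depending analytically on a real parameter near $\kappa_0$. Assume that they preserve a nonzero Hermitian form for each $\kappa$. Then there is a real analytic family of invariant Hermitian forms which is nonzero at $\kappa_0$.

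Indeed, the equations $g_i^*hg_i=h$ are a linear system in four real unknowns, and its $4\times4$ minors vanish identically. So it has a nonzero solution over the field of real meromorphic germs at $\kappa_0$. We multiply this solution by a suitable power of $\kappa-\kappa_0$.

In the rest of this section we use the coordinates of (1.5), with $Q_i=P_i$. We have

$$d_{ij}=\frac{4|z_i-z_j|^2}{(1+|z_i|^2)(1+|z_j|^2)}.\tag{3.1.1}$$

**3.2. Proof of Theorem 2.** Apply (3.1) at $\kappa_0=0$ to the monodromy of $\xi'=\kappa A\xi$. We get single-valued Hermitian matrices

$$h(z,\kappa)=h_0+\kappa h_1+\kappa^2h_2+\cdots$$

on $\mathbf C\setminus\{z_1,\dots,z_n\}$, with $h_0$ a nonzero constant and

$$dh_{k+1}=-h_kA\,dz-A^*h_k\,d\bar z.\tag{3.2.1}$$

Integrating this around $z_i$ for $k=0$, we get $[h_0,P_i]=0$. So $h_0$ preserves at least three distinct lines, and is scalar. We may assume $h_0={\rm Id}$. Then

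$$h_1=H-\sum_ja_jP_j\log|z-z_j|^2$$

with $H$ a constant Hermitian matrix.

Now integrate (3.2.1) for $k=1$ over $|z-z_i|=\varepsilon$. The singular term of $h_1$ is constant on this circle and commutes with $P_i$. Letting $\varepsilon\to0$, we get

$$\Bigl[H-\sum_{j\ne i}a_jP_j\log|z_i-z_j|^2,\ P_i\Bigr]=0.$$

We may replace $|z_i-z_j|^2$ by $d_{ij}$ here, after changing $H$ by a matrix independent of $i$. Indeed, the factors $1+|z_j|^2$ in (3.1.1) are absorbed in $H$. The factors independent of $j$ do not contribute, since $\sum_{j\ne i}a_jP_j$ commutes with $P_i$ by (0.1).

So there is $w\in\mathbf R^3$ such that

$$\sum_{j\ne i}a_j(\log d_{ij})\,u_j-w\in\mathbf Ru_i\quad\text{for every }i.\tag{3.2.2}$$

On the other hand, $d_{ij}=2-2u_i\cdot u_j$ and $\sum_{j\ne i}a_ju_j=-a_iu_i$. Hence the gradient of $\mathcal E$ in the variable $u_i\in S^2$ is the tangential part of

$$-2a_i\sum_{j\ne i}a_j(\log d_{ij})\,u_j.$$

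By (3.2.2), the differential of $\mathcal E$ at $L$ equals that of $-2w\cdot\sum_ia_iu_i$. The latter function vanishes on $D_a$, and Theorem 2 follows.

**3.3. Proof of Theorem 3.** Set $s_i=\sum_{j\ne i}1/(z_i-z_j)$, and let $p_i$ be as in (1.5.3). When all the exponents equal $\kappa$, the coefficient in (1.5.5) is

$$q_\kappa=\sum_i\frac{\kappa(2-\kappa)/4}{(z-z_i)^2}+\sum_i\frac{\kappa p_i-\kappa^2(np_i+s_i)/2}{z-z_i}.$$

By (3.1.1) we have $\partial E/\partial z_i=-s_i-(n-1)p_i$. The coefficients of the double poles are stationary at $\kappa=1$. So we get

$$\varphi:=\frac{\partial q_\kappa}{\partial\kappa}\Big|_{\kappa=1}=\sum_i\frac{\partial E/\partial z_i}{z-z_i},\qquad\varphi=O(z^{-4})\ \text{at infinity}.\tag{3.3.1}$$

We have to show that $\varphi=0$.

Let $y_1,y_2$ be a basis of solutions of $y''+q_\kappa y=0$ with initial values independent of $\kappa$. For real $\kappa$ near $1$ we have $c=n\kappa/2\ne1$. So the monodromy of this equation has real traces, by the hypothesis and (1.5). By Lemma (1.3) and (3.1), there is a real analytic family of nonzero Hermitian matrices $(h_{jk}(\kappa))$ such that the real function

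$$f_\kappa=\sum_{j,k}h_{jk}(\kappa)\,y_j\bar y_k$$

is single-valued. It is not identically zero, since the $y_j\bar y_k$ are linearly independent. It satisfies $\partial_z^2f_\kappa+q_\kappa f_\kappa=0$.

Let $f$ and $\dot f$ be its value and its derivative at $\kappa=1$. Set

$$W=f\,\partial_z\dot f-\dot f\,\partial_zf.$$

Then $\partial_zW=-\varphi f^2$, and therefore

$$d(\bar\varphi W\,d\bar z)=-|\varphi|^2f^2\,dz\wedge d\bar z.\tag{3.3.2}$$

We integrate this over the domain defined by $|z|\le1/\varepsilon$ and $|z-z_i|\ge\varepsilon$ for all $i$, and show that the boundary terms tend to zero.

Near $z_i$, set $\zeta=z-z_i$ and $Y=(y,\zeta y')$. Then

$$\zeta Y'=(R(\kappa)+O(\zeta))Y\quad\text{with}\quad R(\kappa)=\begin{pmatrix}0&1\\-\kappa(2-\kappa)/4&1\end{pmatrix}.$$

Since $R(1)-\frac12{\rm Id}$ is nilpotent, there is a norm on $\mathbf C^2$ for which its operator norm is less than $1/16$. For small $\zeta$ and for *complex* $\kappa$ near $1$, the coefficient matrix is then within $1/8$ of $\frac12{\rm Id}$. By Gronwall's inequality,

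$$y_j=O(|\zeta|^{3/8}),\qquad y_j'=O(|\zeta|^{-5/8}),$$

uniformly for such $\kappa$ and for bounded $\arg\zeta$. By Cauchy's formula in $\kappa$, the same bounds hold for the derivatives with respect to $\kappa$ at $1$. Thus $W=O(|\zeta|^{1/2})$. Since $\varphi$ has at most a simple pole at $z_i$, the boundary term there is $O(\varepsilon^{1/2})$.

Near infinity we have $f_\kappa=|z|^2F_\kappa$ by (1.5), where $F_\kappa$ is real analytic in $1/z$ and $\kappa$. With the analogous notation $F,\dot F$, we get

$$W=|z|^4(F\,\partial_z\dot F-\dot F\,\partial_zF)=O(|z|^2).$$

By (3.3.1), the boundary term at infinity is $O(\varepsilon)$.

It follows from (3.3.2) that the integral of $|\varphi|^2f^2$ over the plane is zero. Since $f$ is real and not identically zero, the rational function $\varphi$ vanishes. This completes the proof of Theorem 3.

## 4. Proofs of Corollaries 1 and 2

In this section $a=(1,\dots,1)$. The following lemma is a standard reduction to the case of three singular points. We include the argument because the arrangements in question need not be reflection arrangements.

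**4.1. Lemma.** *Assume that $L\in D_a$ is linearly equivalent to the union of $\{x_1^m=x_2^m\}$ and some of the two coordinate axes, where $m\ge2$. Then $K(L)=\mathbf R$.*

*Proof.* Rescaling $x_1$, we can arrange that this union satisfies (0.1). By the uniqueness recalled in the Introduction, we may assume that it is $L$. Then (1.2.1), with any equal real exponents, is equivariant under the cyclic group $G$ of order $m$ generated by the unitary map

$$(x_1,x_2)\mapsto(e^{2\pi\sqrt{-1}/m}x_1,x_2).$$

So the associated flat $\mathbf P^1$-bundle descends to the complement of three points of $\mathbf P^1/G$.

Choose $g_1,g_2\in SL_2(\mathbf C)$ such that $g_1$, $g_2$, $(g_1g_2)^{-1}$ represent its three local monodromies. Up to sign, each of them has a positive power which is either the identity or conjugate to a local monodromy of (1.2.1). So their eigenvalues have modulus one, and their traces are real.

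The trace of any word in $g_1^{\pm1},g_2^{\pm1}$ is a polynomial with integer coefficients in these three traces, see [7]. Every monodromy matrix of (1.2.1) is such a word up to sign. The assertion now follows from Lemma (1.3).

**4.2. Proof of Corollary 1.** One implication follows from Lemma (4.1). For the other, assume $K(L)=\mathbf R$. Since the arrangement is real, the $u_i$ lie on a circle. It is a great circle, because $\sum_iu_i=0$.

Let $\phi_1<\dots<\phi_n<\phi_1+2\pi$ be their angular coordinates. By Theorem 3, they form a critical point of

$$-\sum_{i<j}\log\bigl(4\sin^2((\phi_j-\phi_i)/2)\bigr).$$

On this convex domain the function is strictly convex modulo simultaneous translation of the $\phi_i$. So its only critical points are the regular polygons, and the assertion follows.

**4.3. Proof of Corollary 2.** One implication again follows from Lemma (4.1). By [1], the critical points of $E$ on $(S^2)^n$ are as follows, up to isometry and renumbering.

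- For $n=4$: the equatorial square and the regular tetrahedron.
- For $n=5$: the equatorial regular pentagon, a square pyramid, and the triangular bipyramid.
- For $n=6$: the equatorial regular hexagon, a pyramid over a regular pentagon, the regular octahedron, and a right prism over an equilateral triangle.

All except the prism belong to the three types in Corollary 2. By Theorems 2 and 3, it remains to show that this prism is not critical for $\mathcal E$.

Consider the curve in $D_a$ formed by the right prisms whose two equilateral triangles lie at heights $\pm\sqrt s$, where $0<s<1$. The $d_{ij}$ take the values $3(1-s)$, $4s$, $3+s$, with multiplicities $6,3,6$ respectively. The equation $dE/ds=0$ is

$$5s^2+6s-3=0.$$

So the critical prism has $s=(2\sqrt6-3)/5>3/8$. On the other hand,

$$\frac{d\mathcal E}{ds}=6\log\frac{16s^2(3+s)}{27(1-s)^3}.$$

The fraction is increasing in $s$, and equals $144/125$ at $s=3/8$. Hence $d\mathcal E/ds>0$ at the critical prism. This completes the proof of Corollary 2.

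## References

[1] Armentano, D., Bentancur, L., Carrasco, F., Fiori, M., Valdés, M. and Velasco, M., Characterization of logarithmic Fekete critical configurations of at most six points in all dimensions, 2025.

[2] Couwenberg, W., Heckman, G. and Looijenga, E., Geometric structures on the complement of a projective arrangement, Publ. Math. IHES 101 (2005), 69–161.

[3] de Borbon, M. and Panov, D., Dunkl connections on $\mathbf C^2$ and spherical metrics, arXiv:2209.05958.

[4] Eremenko, A., Mondello, G. and Panov, D., Moduli of spherical tori with one conical point, Geom. Topol. 27 (2023), 3619–3698.

[5] Faltings, G., Real projective structures on Riemann surfaces, Compositio Math. 48 (1983), 223–269.

[6] Farb, B. and Margalit, D., A Primer on Mapping Class Groups, Princeton Univ. Press, Princeton, 2012.

[7] Goldman, W.M., Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, in Handbook of Teichmüller Theory II, Eur. Math. Soc., Zürich, 2009, pp. 611–684.

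[8] Takhtajan, L. and Zograf, P., Hyperbolic 2-spheres with conical singularities, accessory parameters and Kähler metrics on $\mathcal M_{0,n}$, Trans. Amer. Math. Soc. 355 (2003), 1857–1867.
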